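\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\TCok}{TCok}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pd}{pd}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Mod}{\mbox{-}\mathrm{Mod}}
\newcommand{\proj}{\mbox{-}\mathrm{proj}}
\newcommand{\GProj}{\mbox{-}\mathrm{GProj}}
\newcommand{\Gproj}{\mbox{-}\mathrm{Gproj}}
\newcommand{\sGProj}{\mbox{-}\underline{\mathrm{GProj}}}
\newcommand{\sGproj}{\mbox{-}\underline{\mathrm{Gproj}}}
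\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\GF}{\mathbf{GF}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\HMF}{\mathbf{HMF}}
\newcommand{\Fl}{\mathbf{Fl}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Factorizations of arbitrary regular sequences]{Higher-dimensional factorizations of arbitrary regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen describes the Gorenstein projective modules over the quotient of a ring by a regular sequence using cubes of module factorizations, provided that the sequence has a type. We obtain such a description for every regular sequence in every ring. In the same generality, the higher matrix factorizations of Eisenbud and Peeva form a Frobenius category with the expected stable category. For sequences that have a type, we remove the regularity assumption instead. The results apply to all Gorenstein quotients of regular local rings and to all finite $p$-groups. The quaternion group shows that the type is a genuine restriction.
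\end{abstract}

\maketitle

\section{Introduction}

\subsection{Factorizations of a regular sequence}
By Eisenbud's theorem \cite{Eis}, the stable category of maximal Cohen-Macaulay modules over a hypersurface is the homotopy category of matrix factorizations. Noncommutative versions are found in \cite{CCKM, MU, Chen24}. In higher codimension, one may pass to a non-affine scheme \cite{BW}, or use the higher matrix factorizations of Eisenbud and Peeva \cite{EP16, EP21}, which present all maximal Cohen-Macaulay modules over a complete intersection. A third approach is due to Chen \cite{Chen25}, and is our starting point.

Let $A$ be a ring and $\bw=(\omega_1,\dots,\omega_n)$ a sequence in $A$. Throughout, we put
$$I_q=(\omega_1,\dots,\omega_q),\qquad A_q=A/I_q,\qquad B=A_n,$$
with $I_0=0$. The sequence is \emph{regular} if the image of each $\omega_q$ in $A_{q-1}$ is regular and normal, that is, it is a non-zero-divisor on both sides and generates the same left and right ideal; compare \cite{KKZ}.

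Chen assumes in addition that $\bw$ has a \emph{type}. This forces every $\omega_q$ to be normal in $A$ itself, and forces these elements to commute up to units. One can then form commutative $n$-cubes $X=(X^\alpha)_{\alpha\in\{0,1\}^n}$ whose edges in direction $q$ are module factorizations of $\omega_q$. Let $\GF^\zero(A;\bw)$ consist of those cubes with Gorenstein projective components whose facets through the vertex $\one=(1,\dots,1)$ are projective objects. Let $\MF^\zero(A;\bw)$ be the subcategory of cubes with finitely generated projective components. The total cokernel $\TCok(X)$ is the quotient of $X^\one$ by the images of the $n$ arrows from the adjacent vertices. According to \cite[Theorem~C]{Chen25}, it induces triangle equivalences
\begin{equation}\label{eq:chen}
\underline{\GF}^\zero(A;\bw)\simeq B\sGProj\quad\mbox{and}\quad \underline{\MF}^\zero(A;\bw)\simeq B\sGproj^{<+\infty},
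\end{equation}
the second one for left noetherian $A$. The superscript indicates finite projective dimension over $A$. The following question remains.

\medskip
\noindent{\bf Problem.} \emph{Do the equivalences \eqref{eq:chen} survive when the sequence has no type, or when it is not regular?}

\subsection{The main results}
Without a type, one cannot keep the requirement that the edges in direction $q$ factorize $\omega_q$. Nor can one avoid the difficulty by choosing another presentation of $B$.

\medskip
\noindent{\bf Proposition~A (= Proposition~\ref{prop:Q8}).} \emph{Let $B$ be the group algebra of the quaternion group $Q_8$ over a field of characteristic two.}
\begin{enumerate}
\item \emph{We have $B=A/(\omega_1,\omega_2)$ for a regular sequence in a noetherian domain $A$ of global dimension two. Any monomorphism of Gorenstein projective $A$-modules whose cokernel is killed by $\omega_2$ is invertible.}
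\item \emph{The ring $B$ is not the quotient of any ring of finite left global dimension by a regular sequence that has a type.}
\end{enumerate}
\medskip

The remedy is to ask for a factorization of $\omega_q$ only after the cokernels in the earlier directions have been taken. To include Chen's cubes, we fix a \emph{partial type} $\tau$, that is, a type for an initial segment $(\omega_1,\dots,\omega_m)$. Every regular sequence has one, with $m=1$. We then obtain categories of cubes $\GF^\zero_\tau(A;\bw)$ and $\MF^\zero_\tau(A;\bw)$; see Definition~\ref{defn:cube}. For $m=n$ they are exactly the categories in \eqref{eq:chen}.

\medskip
\noindent{\bf Theorem~B (see Theorem~\ref{thm:cube}).} \emph{Let $\bw$ be any regular sequence in any ring $A$, and let $\tau$ be any partial type. Then $\GF^\zero_\tau(A;\bw)$ and $\MF^\zero_\tau(A;\bw)$ are Frobenius categories, and the total cokernel induces triangle equivalences}
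$$\underline{\GF}^\zero_\tau(A;\bw)\simeq B\sGProj\quad\mbox{\emph{and}}\quad \underline{\MF}^\zero_\tau(A;\bw)\simeq B\sGproj^{<+\infty}.$$

No noetherian assumption is needed; for $n=1$ this was shown in \cite{Chen24}.

There is a second solution, given entirely by matrix equations and without any condition on facets. In \cite[Subsection~1.1]{Chen25} it is doubted that higher matrix factorizations form a Frobenius category, and it is left open how they extend to noncommutative rings. We settle both points, for the morphisms specified in Definition~\ref{defn:HMF}.

\medskip
\noindent{\bf Theorem~C (see Theorem~\ref{thm:HMF}).} \emph{For any regular sequence $\bw$ in any ring $A$, the higher matrix factorizations of $\bw$ form a Frobenius category $\HMF(A;\bw)$, and the cokernel induces a triangle equivalence}
$$\underline{\HMF}(A;\bw)\simeq B\sGproj^{<+\infty}.$$

Both theorems are proved in a stronger form, which determines the target before stabilization and allows it to be any Frobenius subcategory. As a result, they describe the maximal Cohen-Macaulay modules over every Gorenstein quotient of a regular local ring. They also describe the stable module category of every finite $p$-group; see Corollaries~\ref{cor:Gor} and~\ref{cor:pgroup}.

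For the other half of the Problem, Chen's categories need no change. One replaces $B$ by a dg ring $K$, which is quasi-isomorphic to the Koszul complex if the $\omega_i$ are central, and to $B$ if $\bw$ is regular.

\medskip
\noindent{\bf Theorem~D (= Theorem~\ref{thm:dg}).} \emph{Let $\bw$ be a sequence in a ring $A$ that has a type, but need not be regular. Then the total complex induces triangle equivalences}
$$\underline{\GF}^\zero(A;\bw)\simeq \bD_{\rm GProj}(K)/\bP_{\rm GProj}(K)\quad\mbox{\emph{and}}\quad \underline{\MF}^\zero(A;\bw)\simeq \bD_{\rm proj}(K)/\bP_{\rm proj}(K).$$

The last quotient is the category of dg $K$-modules that are perfect over $A$, modulo those that are perfect over $K$. For the one before it, see Section~\ref{sec:dg}. We do not remove the type and the regularity at the same time, and we make no claim about minimal resolutions.

\medskip
Let us indicate what is borrowed. The homological input for Theorems~B and~C is the change-of-rings theorem of \cite[Section~2]{Chen24}. The idea of climbing a regular sequence by Cohen-Macaulay approximations \cite{AB} comes from the layered resolutions of \cite{EP21}, and Frobenius quotients come from \cite{CDR}. For one element of a commutative ring, the second equivalence of Theorem~D is known from \cite{BRTV, Pip}. The proof of Theorem~D is an algebraic counterpart of the semiorthogonal decomposition of a root stack \cite{BLS}, which is applied to factorizations of a single element in \cite{LS}.

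Section~\ref{sec:app} constructs Frobenius categories from approximations, and Section~\ref{sec:GP} treats the change of rings. Theorems~B, C and~D are proved in Sections~\ref{sec:cube}, \ref{sec:HMF} and~\ref{sec:dg}. Applications and Proposition~A occupy Section~\ref{sec:ex}. All rings have a unit, and all modules are left modules. Our references for exact and Frobenius categories are \cite{Bu, Hap}.

\section{Frobenius categories of approximations}\label{sec:app}

In this section, we attach a new Frobenius category to an exact functor from a Frobenius category to an abelian one. This supplies the induction step for Theorems~B and~C.

The following is a form of the characterization in \cite[Section~2]{CDR}.

\begin{defn}
An exact functor $C\colon\cE\to\cF$ between Frobenius categories is a \emph{Frobenius quotient} if
\begin{enumerate}
\item[(Q1)] $C$ is full and dense;
\item[(Q2)] each morphism killed by $C$ factors through an object killed by $C$;
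\item[(Q3)] an object $E$ is projective if and only if $C(E)$ is projective.
\end{enumerate}
\end{defn}

By (Q1) and (Q2), $\cF$ is equivalent to the factor category of $\cE$ by the objects killed by $C$.

\begin{lem}\label{lem:FQ}
A Frobenius quotient induces a triangle equivalence $\underline{\cE}\simeq\underline{\cF}$. A composite of Frobenius quotients is a Frobenius quotient.
\end{lem}

\begin{proof}
Suppose that $C(f)$ factors through an object $Q$. By (Q1), we may write $Q=C(P)$ and lift the two factors. By (Q2), $f$ then factors through $P\oplus N$ with $C(N)=0$. Taking $Q$ projective, we see that the induced triangle functor is faithful; it is clearly full and dense. Taking $Q$ to be killed by a second Frobenius quotient, we obtain (Q2) for the composite. The other two conditions are clear.
\end{proof}

\begin{lem}\label{lem:cofinal}
Let $C\colon\cE\to\cF$ be a Frobenius quotient, and let $\cE'\subseteq\cE$ be an extension-closed full additive subcategory. Assume that for each $E\in\cE$ there is $N$ with $C(N)=0$ and $E\oplus N\in\cE'$. Then $\cE'$ is Frobenius, and $C|_{\cE'}$ is a Frobenius quotient.
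\end{lem}

\begin{proof}
For $E\in\cE'$, take a conflation $E'\to P\to E$ in $\cE$ with $P$ projective. Choose $N$ for $E'$. Then $E'\oplus N\to P\oplus N\to E$ is a conflation in $\cE'$, and its middle term is projective-injective in $\cE$. The dual argument also applies. Hence $\cE'$ is Frobenius, and its projective objects are those that are projective in $\cE$. Conditions (Q1)--(Q3) follow.
\end{proof}

Let $\cM$ be an abelian category. We call a pair $(\cX,\cY)$ of full additive subcategories \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\Ext^1_\cM(X,Y)=0$ for all $X\in\cX$ and $Y\in\cY$.
\item[(A2)] $\cX$ is closed under extensions and kernels of epimorphisms. If two terms of a short exact sequence lie in $\cY$, so does the third.
\item[(A3)] Each $X\in\cX$ embeds into an object $W\in\cX\cap\cY$ with $W/X\in\cX$. Each object of $\cY$ is a quotient of an object of $\cX\cap\cY$.
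\end{enumerate}
An \emph{approximation} of $M\in\cM$ is an epimorphism $X\to M$ with $X\in\cX$ and kernel in $\cY$.

Let $\cF$ be a Frobenius category and $U\colon\cF\to\cM$ an exact functor. The category $\mathbf{A}(U)$ has as objects the triples $E=(X,Z,p)$, where $Z\in\cF$ and $p\colon X\to U(Z)$ is an approximation. A morphism is a pair of morphisms, in $\cM$ and in $\cF$, compatible with the maps $p$. Conflations are defined componentwise.

\begin{prop}\label{prop:glue}
Assume that $(\cX,\cY)$ is admissible and that each $U(Z)$ has an approximation. Then $\mathbf{A}(U)$ is a Frobenius category, and $\pi\colon\mathbf{A}(U)\to\cF$, $(X,Z,p)\mapsto Z$, is a Frobenius quotient.
\end{prop}

\begin{proof}
The triples with arbitrary $X$ and $p$ form an exact category. Indeed, the required pullbacks and pushouts are computed componentwise, because $U$ preserves them \cite[Proposition~5.2]{Bu}. By (A2) and the snake lemma, $\mathbf{A}(U)$ is extension-closed in this category, and $E\mapsto Y_E:=\Ker p$ is an exact functor on $\mathbf{A}(U)$.

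For $E=(X,Z,p)$ and $E'=(X',Z',p')$, condition (A1) gives a natural exact sequence
\begin{equation}\label{eq:hom}
0\longrightarrow\Hom_\cM(X,Y_{E'})\longrightarrow\Hom(E,E')\longrightarrow\Hom_\cF(Z,Z')\longrightarrow0.
\end{equation}
Thus $\pi$ is full, and it is dense by assumption. By (A1) and (A3), any map $X\to Y_{E'}$ extends along an embedding $X\to W$ with $W\in\cX\cap\cY$. The corresponding morphism $E\to E'$ factors through $(W,0,0)$, which proves (Q2).

By (A1), the left term of \eqref{eq:hom} is exact in both $E$ and $E'$. Call $E$ \emph{trivial} if $Z$ is projective in $\cF$. It follows from \eqref{eq:hom} that trivial objects are projective and injective.

Let $E$ be arbitrary. Take a deflation $Q\to Z$ with $Q$ projective, and lift it to a morphism $E_Q\to E$ with $\pi(E_Q)=Q$. Take an epimorphism $W\to Y_E$ with $W\in\cX\cap\cY$. The resulting morphism $E_Q\oplus(W,0,0)\to E$ is an epimorphism on the objects $Y$ and on the objects $U(Z)$, hence on the objects $X$. By (A2) and the snake lemma, its componentwise kernel belongs to $\mathbf{A}(U)$. So it is a deflation.

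Dually, lift an inflation $Z\to Q$ to a morphism $E\to E_Q=(X_Q,Q,p_Q)$, and choose $X\to W$ as in (A3). Consider $E\to E_Q\oplus(W,0,0)$. The map $X\to X_Q\oplus W$ is a monomorphism. Its cokernel is an extension of $W/X$ by $X_Q$, so it lies in $\cX$. This cokernel maps onto $U(Q/Z)$ with kernel $(Y_{E_Q}\oplus W)/Y_E\in\cY$. So we have an inflation.

Consequently, there are enough projective and injective objects, and each of them is a summand of a trivial object, hence trivial. This proves that $\mathbf{A}(U)$ is Frobenius and that (Q3) holds.
\end{proof}

\section{Gorenstein projective modules under change of rings}\label{sec:GP}

In this section, we fix the finiteness conditions used over non-noetherian rings, and give a short proof of the change-of-rings theorem.

Let $R$ be a ring. An $R$-module is \emph{Gorenstein projective} if it is a cocycle of an acyclic complex of projective modules that stays acyclic under $\Hom_R(-,P)$ for all projective $P$. These modules form a Frobenius category $R\GProj$, which is closed under summands, extensions and kernels of epimorphisms. They have no higher extensions with modules of finite projective dimension, and those of finite projective dimension are projective; see \cite[Section~2]{Holm}.

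A module is $\FP$ if it has a resolution by finitely generated projective modules. This property passes to summands, and from any two terms of a short exact sequence to the third; see \cite[Section~1]{Bie}. Let $R\Gproj$ consist of the Gorenstein projective $\FP$ modules. Such a module $G$ embeds into a free module with Gorenstein projective cokernel. It lies in a finitely generated free summand $F$, and then $F/G\in R\Gproj$. Hence $R\Gproj$ is Frobenius, and it is the category of totally reflexive modules. If $R$ is left noetherian, it consists of all finitely generated Gorenstein projective modules.

Let $\omega\in A$ be regular and normal, and put $\bar A=A/(\omega)$. Let $\sigma$ be the automorphism with $\omega a=\sigma(a)\omega$. We write ${}^\sigma M$ for a module $M$ with its action twisted by $\sigma$, so that multiplication by $\omega$ is a homomorphism $M\to{}^\sigma M$. Since $\bar A$ is $\FP$ over $A$, passing repeatedly to $\bar A$-syzygies shows that an $\bar A$-module is $\FP$ over $\bar A$ if and only if it is so over $A$.

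For a projective $A$-module $P$, the module $\Ext^i_A(\bar A,P)$ vanishes for $i\neq1$ and equals ${}^\sigma(P/\omega P)$ for $i=1$. For any $\bar A$-module $M$, this gives the Rees isomorphisms
\begin{equation}\label{eq:Rees}
\Ext_A^{i+1}(M,P)\simeq\Ext^i_{\bar A}(M,{}^\sigma(P/\omega P)),\qquad i\geq0.
\end{equation}
Every free $\bar A$-module occurs as a second argument on the right.

The next result is due to Chen \cite[Section~2]{Chen24}.

\begin{prop}\label{prop:change}
The following conditions on an $\bar A$-module $M$ are equivalent.
\begin{enumerate}
\item $M$ is Gorenstein projective over $\bar A$.
\item Every epimorphism from a projective $A$-module onto $M$ has a Gorenstein projective kernel.
\item Some epimorphism from a projective $A$-module onto $M$ has a Gorenstein projective kernel.
\item There is an exact sequence $0\to Q\to G\to M\to0$ of $A$-modules with $Q$ projective and $G$ Gorenstein projective.
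\end{enumerate}
If $M$ is $\FP$, then $Q$ and $G$ can be chosen $\FP$.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Break a complete resolution of $M=M_0$ into sequences $0\to M_i\to Q_i\to M_{i+1}\to0$. Choose epimorphisms from projective $A$-modules onto the $M_i$, with kernels $G_i$. Since $\pd_AQ_i\leq1$, the horseshoe lemma gives exact sequences $0\to G_i\to P_i\to G_{i+1}\to0$ with $P_i$ projective. By \eqref{eq:Rees}, $\Ext^1_A(G_i,P)\simeq\Ext_A^2(M_i,P)=0$ for projective $P$. So $G_0$ is Gorenstein projective.

(2)$\Rightarrow$(3) is trivial. For (3)$\Rightarrow$(4), let $G'$ be the kernel of $P\to M$. Embed $G'$ into a projective module $Q$ with Gorenstein projective cokernel, and let $G$ be the pushout of $Q\leftarrow G'\to P$. It is an extension of $Q/G'$ by $P$, as required. This construction also proves the last assertion.

(4)$\Rightarrow$(1). By \eqref{eq:Rees}, $M$ has no higher extensions with projective $\bar A$-modules. We have $\omega G\subseteq Q$, and multiplication by $\omega$ identifies $G$ with ${}^\sigma(\omega G)$. This yields an exact sequence
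$$0\longrightarrow M\longrightarrow{}^\sigma(Q/\omega Q)\longrightarrow{}^\sigma(Q/\omega G)\longrightarrow0.$$
The middle term is projective over $\bar A$. The last term satisfies (3), hence (4). Iterating, we obtain the right half of a complete resolution of $M$.
\end{proof}

By a \emph{Frobenius subcategory} of a category of modules we mean a full additive subcategory, closed under isomorphisms, in which the short exact sequences with all three terms in the subcategory form a Frobenius exact structure. We do not require it to be extension-closed. If $\bw$ is regular, then $\pd_AB\leq n$. Therefore
$$B\Gproj^{<+\infty}=\{M\in B\Gproj\mid \pd_AM<\infty\}$$
is a Frobenius subcategory of $B\Gproj$.

\section{Cubes for an arbitrary regular sequence}\label{sec:cube}

In this section, we define the categories $\GF^\zero_\tau(A;\bw)$, compare them with those of Chen, and prove Theorem~B.

\subsection{Types}\label{subsec:type}
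We recall what we need from \cite[Sections~2, 4 and 8]{Chen25}. Regularity plays no role in this subsection. A \emph{type} of $(\omega_1,\dots,\omega_m)$ consists of automorphisms $\sigma_i$ and units $\xi_{ij}$ of $A$ such that, for $a\in A$ and $i<j$,
\begin{gather*}
\omega_ia=\sigma_i(a)\omega_i,\qquad \sigma_i(\omega_i)=\omega_i,\qquad \sigma_i\sigma_j(a)=\xi_{ij}\,\sigma_j\sigma_i(a)\,\xi_{ij}^{-1},\\
\sigma_i(\omega_j)=\xi_{ij}\omega_j,\qquad \sigma_j(\omega_i)=\xi_{ij}^{-1}\omega_i.
\end{gather*}
We include the identity $\xi_{ij}\sigma_j(\xi_{il})\xi_{jl}=\sigma_i(\xi_{jl})\xi_{il}\sigma_l(\xi_{ij})$ for $i<j<l$. It is used tacitly in \cite{Chen25} to iterate the construction below. It is automatic if $\omega_l$ is a non-zero-divisor in $A$, as one sees by computing $\sigma_i\sigma_j(\omega_l)$ in two ways.

A \emph{factorization} of $\omega_i$ consists of a \emph{forward arrow} $d\colon X^0\to X^1$ and a \emph{backward arrow} $h\colon X^1\to{}^{\sigma_i}X^0$, such that both composites are multiplication by $\omega_i$. Let $\cA$ be the category $\cC_r(A)$ of commutative $r$-cubes of $A$-modules; thus $\cC_0(A)=A\Mod$. One defines $\bF(\cA;\omega_1,\dots,\omega_m)$ as the category of factorizations of $\omega_1$ in $\bF(\cA;\omega_2,\dots,\omega_m)$. It is abelian, and does not depend on the order of the elements.

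The functors $X\mapsto X^0$ and $X\mapsto X^1$ have left adjoints $\theta^0$ and $\theta^1$. The forward arrow of $\theta^0(P)$ is the identity of $P$, and that of $\theta^1(P)$ is $\omega_i\colon{}^{\sigma_i^{-1}}P\to P$. Moreover, $\theta^0$ is right adjoint to $X\mapsto X^1$. Composing in all directions, we get a left adjoint $\theta^\alpha$ of $X\mapsto X^\alpha$ for each $\alpha\in\{0,1\}^m$. There are enough projective objects, and they are the summands of sums of objects $\theta^\alpha(P)$ with $P$ projective in $\cA$. In particular, the components of a projective object are projective modules, and its facets through $\one$ are projective objects. An object with finitely generated components is a quotient of a projective object with finitely generated components.

\subsection{Partial types}
Let $\bw$ be a regular sequence, and let $\bar\bw$ be the regular sequence $(\omega_2,\dots,\omega_n)$ in $A_1$. A \emph{partial type} $\tau$ of length $m\geq1$ is a type of $(\omega_1,\dots,\omega_m)$. There is exactly one partial type of length one. Put
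$$\bF_\tau=\bF(\cC_{n-m}(A);\omega_1,\dots,\omega_m)\quad\mbox{and}\quad \cM=\bF(\cC_{n-m}(A);\omega_2,\dots,\omega_m).$$
An object $X$ of $\bF_\tau$ is a commutative $n$-cube with backward arrows in the first $m$ directions. We view it as a factorization of $\omega_1$ in $\cM$, with forward arrow $d_1\colon X_0\to X_1$, and put $\Cok_1X=\Cok(d_1)$.

If $X$ has Gorenstein projective components, then $\omega_1$ acts injectively on them, and so $d_1$ is a monomorphism. Conversely, a monomorphism in $\cM$ whose cokernel is killed by $\omega_1$ is the forward arrow of a unique factorization. A morphism between two such monomorphisms automatically respects the backward arrows.

If $m\geq2$, then $\tau$ induces a partial type $\bar\tau$ of $\bar\bw$ of length $m-1$, and $\Cok_1X$ is an object of $\bF_{\bar\tau}$. If $m=1<n$, we let $\bar\tau$ be the partial type of $\bar\bw$ of length one. Then $\Cok_1X$ lies in $\cC_{n-1}(A_1)$. By the previous paragraph, the objects of $\bF_{\bar\tau}$ with Gorenstein projective components form a full subcategory of $\cC_{n-1}(A_1)$. So the following definition makes sense in both cases.

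\begin{defn}\label{defn:cube}
For $n=0$, put $\GF^\zero_\tau(A;\bw)=A\GProj$. For $n\geq1$, let $\GF^\zero_\tau(A;\bw)$ be the full subcategory of $\bF_\tau$ consisting of the cubes $X$ such that
\begin{enumerate}
\item all components of $X$ are Gorenstein projective;
\item the facet $X_1$ is projective in $\cM$;
\item $\Cok_1X$ belongs to $\GF^\zero_{\bar\tau}(A_1;\bar\bw)$.
\end{enumerate}
The cubes with finitely generated projective components form the subcategory $\MF^\zero_\tau(A;\bw)$. Conflations are the componentwise short exact sequences with all terms in the category.
\end{defn}

For $m=1$, conditions (2) and (3) say the following. After taking cokernels in the directions $1,\dots,q-1$, the edges in direction $q$ are factorizations of $\omega_q$ over $A_{q-1}$, and the facet $\alpha_q=1$ is a projective cube of $A_{q-1}$-modules.

Let $\Tot X$ be the total complex of the cube of forward arrows, with $X^\alpha$ in degree $|\alpha|-n$, where $|\alpha|=\sum\alpha_i$. We have $\TCok X=H^0(\Tot X)=\TCok(\Cok_1X)$.

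\begin{lem}\label{lem:tot}
For $X\in\GF^\zero_\tau(A;\bw)$, the complex $\Tot X$ is a resolution of $\TCok X\in B\GProj$, and $X^\alpha$ is projective for $\alpha\neq\zero$.
\end{lem}

\begin{proof}
We use induction on $n$. Since $d_1$ is a monomorphism, $\Tot X$ is quasi-isomorphic to $\Tot(\Cok_1X)$. The components of $X_1$ are projective. For $\beta\neq\zero$, the module $X_1^\beta/X_0^\beta$ is projective over $A_1$, so $X_0^\beta$ is projective over $A$.
\end{proof}

\begin{lem}
If $m=n$, then $\GF^\zero_\tau(A;\bw)=\GF^\zero(A;\bw)$ and $\MF^\zero_\tau(A;\bw)=\MF^\zero(A;\bw)$.
\end{lem}

\begin{proof}
Let $X$ satisfy (1) and (2) of Definition~\ref{defn:cube}. The components of $\Cok_1X$ are Gorenstein projective over $A_1$ by Proposition~\ref{prop:change}. Let $Y$ be the facet $\alpha_j=1$ of $X$, where $j\geq2$. Then $P=Y_1$ is projective, and $\Cok_1Y$ is the corresponding facet of $\Cok_1X$. By induction on $n$, it suffices to show that $Y$ is projective if and only if $\Cok_1Y$ is projective as a factorization over $A_1$.

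The ``only if'' part follows from $\Cok_1\theta^0(Q)=0$ and $\Cok_1\theta^1(Q)=Q/\omega_1Q$. Conversely, assume that $\Cok_1Y$ is projective. The counit $c\colon\theta^1(P)\to Y$ induces an epimorphism $P/\omega_1P\to\Cok_1Y$, which splits. Since $P$ is projective, a section lifts to a morphism $s\colon Y\to\theta^1(P)$. The endomorphism $1-cs$ sends $Y_1$ into $Y_0$, and so factors through $\theta^0(P)$. Hence $Y$ is a summand of $\theta^0(P)\oplus\theta^1(P)$.
\end{proof}

We write $|_\cF$ for the full subcategory of objects whose total cokernel lies in $\cF$. Theorem~B follows from the next result and Lemma~\ref{lem:FQ}.

\begin{thm}\label{thm:cube}
Let $\bw$ be a regular sequence in a ring $A$, and let $\tau$ be a partial type.
\begin{enumerate}
\item For each Frobenius subcategory $\cF$ of $B\GProj$, the category $\GF^\zero_\tau(A;\bw)|_\cF$ is Frobenius, and $\TCok$ is a Frobenius quotient from it onto $\cF$.
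\item For each Frobenius subcategory $\cF$ of $B\Gproj^{<+\infty}$, the same holds for $\MF^\zero_\tau(A;\bw)|_\cF$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $\cE(A;\bw)=\GF^\zero_\tau(A;\bw)|_\cF$. We use induction on $n$, the case $n=0$ being trivial. Let
$$U\colon\cE(A_1;\bar\bw)\longrightarrow\cM$$
be the restriction of scalars; if $m=1$, it also forgets the backward arrows. Let $\cX$ consist of the projective objects of $\cM$, and let $\cY=\cM$. This pair is admissible, and every object has an approximation. We claim that
$$\cE(A;\bw)\longrightarrow\mathbf{A}(U),\qquad X\mapsto(X_1,\ \Cok_1X,\ X_1\to\Cok_1X)$$
is an equivalence. Given a triple $(P,Z,p)$, the inclusion $\Ker p\to P$ is the forward arrow of a unique factorization of $\omega_1$. The components of $\Ker p$ are Gorenstein projective by Proposition~\ref{prop:change}. This defines a quasi-inverse. By the snake lemma, the conflations on the two sides correspond.

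By Proposition~\ref{prop:glue}, the category $\cE(A;\bw)$ is Frobenius, and $\Cok_1\colon\cE(A;\bw)\to\cE(A_1;\bar\bw)$ is a Frobenius quotient. Now apply the induction hypothesis and Lemma~\ref{lem:FQ}.

(2) First let $\cF$ be any Frobenius subcategory of $B\Gproj$, and keep only the cubes with $\FP$ components. The proof of (1) applies, with $\cY$ the objects of $\cM$ having $\FP$ components and $\cX$ the projective objects among them. Here we use that being $\FP$ over $A$ and over $A_1$ are equivalent. By Lemma~\ref{lem:tot}, the Gorenstein projective module $X^\zero$ is an $n$-th syzygy of $\TCok X$ over $A$. So it is projective if and only if $\pd_A\TCok X<\infty$. For $\cF\subseteq B\Gproj^{<+\infty}$, the category just considered is therefore $\MF^\zero_\tau(A;\bw)|_\cF$.
\end{proof}

\section{Higher matrix factorizations}\label{sec:HMF}

In this section, we prove Theorem~C. We fix a regular sequence $\bw$ in $A$, and first work with filtered modules.

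\subsection{Flags}
An \emph{$\bw$-flag} is a Gorenstein projective $A$-module $G$ with submodules
$$0=F_0\subseteq F_1\subseteq\dots\subseteq F_n\subseteq G$$
such that, for each $q\geq1$, we have $I_qG\subseteq F_q$ and the \emph{layer} $F_q/F_{q-1}$ is projective over $A_{q-1}$. The flag is \emph{finite} if $G$ is $\FP$ and the layers are finitely generated. Its \emph{cokernel} is the $B$-module $G/F_n$. Morphisms are homomorphisms preserving the filtrations, and conflations are sequences that are short exact on $G$ and on each $F_q$.

By Proposition~\ref{prop:change} and induction, $G/F_q$ is Gorenstein projective over $A_q$. It is $\FP$ if the flag is finite.

\begin{prop}\label{prop:flag}
Let $\cF$ be a Frobenius subcategory of $B\GProj$. The $\bw$-flags with cokernel in $\cF$ form a Frobenius category, and the cokernel is a Frobenius quotient from it onto $\cF$. The same holds for finite flags if $\cF\subseteq B\Gproj$.
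\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In $\cM=A\Mod$, let $\cX=A\GProj$ and let $\cY$ consist of the modules of finite projective dimension. For finite flags, keep only the $\FP$ modules in both classes. The pair is admissible by the facts recalled in Section~\ref{sec:GP}.

Let $U$ send an $\bar\bw$-flag over $A_1$ with cokernel in $\cF$ to its underlying $A$-module $M$. By Proposition~\ref{prop:change}(4), $M$ has an approximation. Let $Y$ be the kernel of any approximation of $M$. For $P$ projective and $i\geq1$, we have $\Ext^i_A(Y,P)\simeq\Ext_A^{i+1}(M,P)=0$ by \eqref{eq:Rees}. Since $\pd_AY<\infty$, the module $Y$ is projective.

It follows that sending $(G;F_\bullet)$ to the approximation $G\to G/F_1$ of the $\bar\bw$-flag $(G/F_1;F_\bullet/F_1)$ is an equivalence of exact categories onto $\mathbf{A}(U)$. A quasi-inverse takes preimages of the filtration. We conclude by Proposition~\ref{prop:glue} and Lemma~\ref{lem:FQ}.
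\end{proof}

\subsection{The matrix equations}
Let $\sigma_q$ be the automorphism of $A_{q-1}$ determined by $\omega_q$. It need not lift to $A$. Whenever an index $q$ is fixed, a bar denotes reduction modulo $I_{q-1}$.

\begin{defn}\label{defn:HMF}
A \emph{higher matrix factorization} $Z$ of $\bw$ consists of
\begin{enumerate}
\item filtered $A$-modules $0=Z^i_0\subseteq\dots\subseteq Z^i_n=Z^i$ for $i=0,1$, where $Z^i_1$ is finitely generated projective and $Z^i_q/Z^i_{q-1}$ is free of finite rank for $q\geq2$;
\item a homomorphism $d\colon Z^0\to Z^1$ with $d(Z^0_q)\subseteq Z^1_q$ for all $q$;
\item $\sigma_q$-semilinear maps $h_q\colon\bar Z^1_q\to\bar Z^0_q$ for $1\leq q\leq n$.
\end{enumerate}
Denoting by $\pi_q\colon\bar Z^0_q\to\bar Z^0_q/\bar Z^0_{q-1}$ the projection, we require
\begin{equation}\label{eq:HMF}
d\,h_q=\omega_q\ \mbox{ on }\bar Z^1_q,\qquad \pi_q\,h_q\,d=\omega_q\,\pi_q\ \mbox{ on }\bar Z^0_q.
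\end{equation}
Put $F_q(Z)=d(Z^0_q)+I_qZ^1$ and $C(Z)=Z^1/F_n(Z)=\Cok(B\otimes_Ad)$. A \emph{morphism} $Z\to W$ is a homomorphism $Z^1\to W^1$ sending $F_q(Z)$ into $F_q(W)$ for all $q$. A \emph{conflation} is a sequence that is short exact on $Z^1$ and on each $F_q(Z)$. We denote this category by $\HMF(A;\bw)$.
\end{defn}

Over a commutative local ring, the objects are those of Eisenbud and Peeva \cite{EP16}, with $h_q$ recorded modulo $I_{q-1}$. Our morphisms need not preserve the submodules $Z^1_q$, and we make no claim about the finer morphisms considered in \cite{EP16}. For $n=1$ we recover the usual category of matrix factorizations.

\begin{lem}\label{lem:HMF}
The assignment $Z\mapsto(Z^1;F_\bullet(Z))$ is an equivalence from $\HMF(A;\bw)$ onto the category of finite flags $(G;F_\bullet)$ such that $G$ is projective and $F_q/F_{q-1}$ is free over $A_{q-1}$ for $q\geq2$.
\end{lem}

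\begin{proof}
Fix $q\geq1$, and write $Z^1=Z^1_q\oplus V$ with $V$ free. Both $F_{q-1}(Z)$ and $F_q(Z)$ contain $I_{q-1}Z^1$. Their images in $\bar Z^1$ are $d(\bar Z^0_{q-1})$ and, by the first equation in \eqref{eq:HMF}, $d(\bar Z^0_q)\oplus\omega_q\bar V$. By the second equation and the regularity of $\omega_q$, the kernel of $d$ on $\bar Z^0_q$ lies in $\bar Z^0_{q-1}$. Hence
$$F_q(Z)/F_{q-1}(Z)\simeq\bar Z^0_q/\bar Z^0_{q-1}\oplus\omega_q\bar V.$$
This module is finitely generated projective, and it is free for $q\geq2$. So the functor is well defined. It is fully faithful by definition.

Let $(G;F_\bullet)$ be a flag as in the statement. Put $P_1=F_1$. For $q\geq2$, choose a free $A$-module $P_q$ and a map $P_q\to F_q$ inducing an isomorphism $\bar P_q\simeq F_q/F_{q-1}$. Put $Z^0_q=P_1\oplus\dots\oplus P_q$ and $Z^1_q=G$ for $q\geq1$, and let $d$ be the sum of the chosen maps. Then $d(Z^0_q)=F_q\supseteq I_qG$. Since $\bar G$ is projective over $A_{q-1}$, there is a semilinear map $h_q$ with $dh_q=\omega_q$. The map $h_qd-\omega_q$ takes values in the kernel of $d\colon\bar Z^0_q\to\bar G$. As $I_{q-1}G\subseteq F_{q-1}$, this kernel is killed by $\pi_q$. Thus \eqref{eq:HMF} holds, and $F_q(Z)=F_q$.
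\end{proof}

\begin{thm}\label{thm:HMF}
Let $\bw$ be a regular sequence in a ring $A$. Then $C(Z)\in B\Gproj^{<+\infty}$ for each higher matrix factorization $Z$. For each Frobenius subcategory $\cF$ of $B\Gproj^{<+\infty}$, the objects $Z$ with $C(Z)\in\cF$ form a Frobenius category $\HMF(A;\bw)|_\cF$, and $C$ is a Frobenius quotient from it onto $\cF$.
\end{thm}

\begin{proof}
The layers of a flag have finite projective dimension over $A$. Hence $G$ is projective if and only if $\pd_A(G/F_n)<\infty$. With Lemma~\ref{lem:HMF}, this gives the first assertion.

Let $\cE$ be the Frobenius category of finite flags with cokernel in $\cF$. Lemma~\ref{lem:HMF} identifies $\HMF(A;\bw)|_\cF$ with the subcategory $\cE'$ of flags whose $q$-th layer is free for all $q\geq2$. A conflation induces split short exact sequences of layers, so $\cE'$ is extension-closed.

Let $q\geq2$, and let $Q$ be a finitely generated projective $A_{q-1}$-module. By Proposition~\ref{prop:flag}, there is a finite flag $(G;F_1,\dots,F_{q-1})$ for $(\omega_1,\dots,\omega_{q-1})$ with cokernel $Q$. Setting $F_q=\dots=F_n=G$, we obtain an object of $\cE$ with zero cokernel. Its $q$-th layer is $Q$, and its later layers vanish. By adding such objects for $q=n,n-1,\dots,2$ in turn, we move any object of $\cE$ into $\cE'$. Now Lemma~\ref{lem:cofinal} applies.
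\end{proof}

\begin{rem}
We do not deduce Theorem~\ref{thm:HMF} from Theorem~\ref{thm:cube}. In \cite[Proposition~9.4]{Chen25} it is stated that the arrows adjacent to $X^\one$ in a cube form a higher matrix factorization, but the second equation in \eqref{eq:HMF} can fail. Take $\bw=(x^2,y^2)$ in $k[[x,y]]$, and the square of rank one with arrows $x$ in the first direction and $y$ in the second. Then $\pi_2h_2d$ is multiplication by $xy$ on $Z^0_1$, which is nonzero modulo $x^2$.
\end{rem}

\section{Sequences that are not regular}\label{sec:dg}

In this section, we prove Theorem~D. We fix a sequence $\bw=(\omega_1,\dots,\omega_n)$ with a type, and assume no regularity. Put $\bF=\bF(A\Mod;\bw)$. It is a module category, since $\bigoplus_\alpha\theta^\alpha(A)$ is a progenerator. Let $\pr_i$ denote the passage to the facet $\alpha_i=1$. Its right adjoint is the functor $\theta^0$ in direction $i$, which we denote by $\theta_i$. Both functors are exact and preserve projective objects.

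We have $X^\alpha=\Hom_\bF(\theta^\alpha(A),X)$. By the Yoneda lemma, $\Tot X=\Hom_\bF(T,X)$ for a complex $T$ with $T^j=\bigoplus_{|\alpha|=n-j}\theta^\alpha(A)$, $0\leq j\leq n$. Define the dg ring
$$K=\mathrm{End}_\bF(T)^{\rm op}.$$
It consists of the natural operations on $\Tot$. In particular, there is a morphism $A\to K$, and $\Tot Y=\Hom_\bF(T,Y)$ is a dg $K$-module for each complex $Y$ in $\bF$.

\begin{lem}\label{lem:K}
The following statements hold.
\begin{enumerate}
\item $\Tot\theta^\alpha(A)$ is acyclic for $\alpha\neq\one$, and $\Tot\theta^\one(A)$ is quasi-isomorphic to $K$ as a dg $K$-module.
\item Each complex $\pr_iT$ is contractible.
\item If $\bw$ is regular, then $K$ is quasi-isomorphic to $B$. If the $\omega_i$ are central and the type is trivial, then $K$ is quasi-isomorphic to the Koszul dg ring of $\bw$.
\end{enumerate}
\end{lem}

\begin{proof}
For any complex $W$, the forward arrows of $\theta_iW$ in direction $i$ are invertible, so $\Tot\theta_iW$ is acyclic. This gives the first half of (1). It follows that the projection $T\to T^0=\theta^\one(A)$ induces a quasi-isomorphism $\epsilon\colon K\to\Tot\theta^\one(A)$. For (2), observe that $\Hom(\pr_iT,W)\simeq\Tot\theta_iW$ is acyclic, and take $W=\pr_iT$.

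If $\bw$ is regular, then $\Tot\theta^\one(A)$ resolves $B$ by Lemma~\ref{lem:tot}. In the central case, the backward arrows, with the Koszul signs, are anticommuting square-zero homotopies for the $\omega_i$ on $\Tot$. They define a morphism from the Koszul dg ring to $K$, whose composite with $\epsilon$ is an isomorphism of complexes. This proves (3).
\end{proof}

Let $\cA$ be $A\GProj$ or the category $A\proj$ of finitely generated projective modules; we use the subscripts ${\rm GProj}$ and ${\rm proj}$ for the two cases. Let $\bD_\cA(K)\subseteq\bD(K)$ consist of the dg modules that are quasi-isomorphic over $A$ to bounded complexes in $\cA$. Let $\bP_\cA(K)$ be the thick subcategory generated by the coproducts $K^{(J)}$, where the set $J$ is arbitrary in the first case and finite in the second.

The cubes with components in $\cA$ form a Frobenius category $\bF(\cA)$, whose projective objects are projective in $\bF$; see \cite[Lemma~4.3 and Proposition~4.4]{Chen25}. Let $\bF^\zero(\cA)$ consist of those $X$ for which all $\pr_iX$ are projective. It is $\GF^\zero(A;\bw)$ in the first case and $\MF^\zero(A;\bw)$ in the second.

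\begin{thm}\label{thm:dg}
The total complex induces a triangle equivalence
$$\Tot\colon\underline{\bF}^\zero(\cA)\stackrel{\sim}\longrightarrow\bD_\cA(K)/\bP_\cA(K).$$
\end{thm}

\begin{proof}
\emph{Step 1.} Projective resolutions in $\cA$ and in $\bF(\cA)$ are projective resolutions in the ambient abelian categories. So the functors $\bD^b(\cA)\to\bD(A)$ and $\bD^b(\bF(\cA))\to\bD(\bF)$ are fully faithful. Denote their essential images by $\bD_\cA(A)$ and $\bD_\cA(\bF)$.

A complex $Y$ lies in $\bD_\cA(\bF)$ as soon as all its components $Y^\alpha$ lie in $\bD_\cA(A)$. Indeed, such a $Y$ has a bounded above resolution by projective objects of $\bF(\cA)$. For $\cA=A\proj$ this is built degree by degree, using that $Y$ and the $\theta^\alpha(A)$ are perfect over $A$. Componentwise, it is a projective resolution over $A$. Hence the cokernels of its differentials lie in $\bF(\cA)$ in all sufficiently negative degrees, and we may truncate.

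Let $\bP$ be the thick subcategory of bounded complexes of projective objects of $\bF(\cA)$. We use the same letter for cubes of smaller dimension. The stable category of a Frobenius category is the quotient of its bounded derived category by the bounded complexes of projective objects \cite{KV}. Thus $\underline{\bF}(\cA)\simeq\bD_\cA(\bF)/\bP$. The same holds for the facets. Therefore $\underline{\bF}^\zero(\cA)$ corresponds to the subcategory $\mathcal{S}$ of those $Y$ with $\pr_iY\in\bP$ for all $i$.

\emph{Step 2.} Since $T$ is a perfect complex with endomorphism dg ring $K$, the functor $\Tot\colon\bD(\bF)\to\bD(K)$ has the fully faithful left adjoint $L=T\otimes^{\mathbf L}_K-$; see \cite{Kel}. By Lemma~\ref{lem:K}(2), $L(N)^\alpha$ is acyclic for $\alpha\neq\zero$. Hence, over $A$,
$$L(N)^\zero[n]\simeq\Tot L(N)\simeq N.$$
By Step~1, $L$ sends $\bD_\cA(K)$ into $\bD_\cA(\bF)$. It sends $\bP_\cA(K)$ into $\bP$, because $L(K)=T$. In the other direction, $\Tot$ sends $\bD_\cA(\bF)$ into $\bD_\cA(K)$, and it sends $\bP$ into $\bP_\cA(K)$ by Lemma~\ref{lem:K}(1). The adjunction therefore descends to the Verdier quotients, and its unit is still invertible. So $L$ embeds $\bD_\cA(K)/\bP_\cA(K)$ fully faithfully into $\mathcal{S}$.

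\emph{Step 3.} It remains to show that for $X\in\mathcal{S}$ the cone $Y$ of the counit $L\Tot X\to X$ lies in $\bP$. We know that $\Tot Y$ is acyclic and that all $\pr_jY$ lie in $\bP$. Fix $i$, and complete the unit to a triangle
$$Y'\longrightarrow Y\longrightarrow\theta_i\pr_iY\longrightarrow Y'[1].$$
The third term lies in $\bP$ and has an acyclic total complex. So $Y'$ has the same two properties as $Y$, and $Y\in\bP$ if and only if $Y'\in\bP$. Moreover, $\pr_iY'$ is acyclic. For $j\neq i$ we have $\pr_j\theta_i\pr_iY\simeq\theta_i\pr_i\pr_jY$, so $\pr_jY'$ is acyclic whenever $\pr_jY$ is.

Performing this replacement for $i=1,\dots,n$, we may assume that $Y^\alpha$ is acyclic for all $\alpha\neq\zero$. Then $Y^\zero[n]\simeq\Tot Y$ is acyclic as well. Hence $Y$ is acyclic, and we are done.
\end{proof}

\section{Gorenstein rings and finite $p$-groups}\label{sec:ex}

In this section, we give two applications and prove Proposition~A.

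\subsection{Gorenstein local rings}
The freedom to choose $\cF$ takes \cite[Theorem~B]{Chen25} beyond complete intersections.

\begin{cor}\label{cor:Gor}
Let $S$ be a regular local ring and $R=S/J$ a Gorenstein quotient of codimension $n\geq1$. Choose a regular sequence $\bw$ of length $n$ in $J$. Then the objects of $\MF^\zero(S;\bw)$ whose total cokernel is killed by $J$ form a Frobenius category, and so do the objects $Z$ of $\HMF(S;\bw)$ with $JC(Z)=0$. Both stable categories are triangle equivalent to $\underline{\rm MCM}(R)$.
\end{cor}

\begin{proof}
The ring $B=S/(\bw)$ is Gorenstein of dimension $\dim R$. So $B\Gproj^{<+\infty}={\rm MCM}(B)$, and the modules in it that are killed by $J$ are exactly the maximal Cohen-Macaulay $R$-modules. They form a Frobenius subcategory, because $R$ is Gorenstein. Apply Theorems~\ref{thm:cube} and~\ref{thm:HMF}.
\end{proof}

\subsection{Finite $p$-groups}
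The group algebra of an abelian $p$-group is a commutative complete intersection, a fact exploited in \cite{Eis} for elementary abelian groups. With arbitrary regular sequences available, every finite $p$-group can be treated.

\begin{cor}\label{cor:pgroup}
Let $P$ be a finite $p$-group and $k$ a field. There are a finitely generated torsion-free nilpotent group $N$ and a regular sequence $\bw$ in $kN$ with $kN/(\bw)\simeq kP$. For any partial type $\tau$, we have triangle equivalences
$$\underline{\MF}^\zero_\tau(kN;\bw)\simeq kP\mbox{-}\underline{\rm mod}\simeq\underline{\HMF}(kN;\bw)\quad\mbox{and}\quad\underline{\GF}^\zero_\tau(kN;\bw)\simeq kP\mbox{-}\underline{\rm Mod}.$$
\end{cor}

\begin{proof}
Write $P=N/H$ with $N$ a free nilpotent group of finite rank. The factors $\gamma_i/\gamma_{i+1}$ of its lower central series are free abelian of finite rank. Put $H_i=H\cap\gamma_i$. Then $H_i/H_{i+1}$ is free abelian of finite rank and central in $N/H_{i+1}$. List lifts of bases of these groups as $g_1,\dots,g_n$, starting with the largest $i$. Each $g_q$ is central and of infinite order in $N/\langle g_1,\dots,g_{q-1}\rangle$. The group algebra of this quotient is free over $k[g_q^{\pm1}]$, so $g_q-1$ is central and regular in it. Take $\omega_q=g_q-1$.

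The ring $kN$ is an iterated skew Laurent extension of $k$, so it has finite global dimension. The ring $kP$ is self-injective and finite dimensional, so all its modules are Gorenstein projective. Now apply Theorems~B and~C.
\end{proof}

The next result is an obstruction to the existence of a type. Its proof uses the cohomology operator of \cite{Eis}.

\begin{prop}\label{prop:obstr}
Let $B$ be a local ring with simple module $k$, such that every element of $\Ext^2_B(k,k)$ is nilpotent in the Yoneda algebra. Suppose that $B=A/(\bw)$ for a regular sequence all of whose members are normal in $A$. If $\pd_Ak<\infty$, then $\pd_Bk<\infty$.
\end{prop}

\begin{proof}
By induction on $n$, it suffices to prove that $\pd_{A_1}k<\infty$. Put $I=I_n$, and let $\fm\subseteq A$ be the preimage of the radical of $B$. We have a commutative diagram with exact rows
$$\begin{CD}
0@>>>\omega_1A/\omega_1\fm@>>>\fm/\omega_1\fm@>>>A_1@>>>k@>>>0\\
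@.@V{\iota}VV@VVV@VVV@|\\
0@>>>I/I\fm@>>>\fm/I\fm@>>>B@>>>k@>>>0.
\end{CD}$$
The upper row consists of $A_1$-modules, and the lower row of $B$-modules.

For $x\notin\fm$ we have $A\omega_jx+\omega_j\fm=\omega_j(Ax+\fm)=\omega_jA$. So each $\omega_jA/\omega_j\fm$ is simple or zero, and $I/I\fm$ is semisimple.

We claim that $\omega_1\notin I\fm$. Suppose that $\omega_1\in I_j\fm$ with $j\geq2$. Write $\omega_1=y+\omega_jx$ with $y\in I_{j-1}\fm$ and $x\in\fm$, and write $\omega_jx=x'\omega_j$. Then $x'\omega_j\in I_{j-1}$, so $x'\in I_{j-1}$ by regularity. Hence $\omega_1\in I_{j-1}\fm$. Repeating this, we get $\omega_1\in\omega_1\fm$, which contradicts the regularity of $\omega_1$. This proves the claim.

Thus $\iota$ is a split monomorphism whose source is isomorphic to $k$. Let $\chi\in\Ext^2_{A_1}(k,k)$ be the class of the upper row. Pushing out the lower row along a retraction of $\iota$, we see that $\chi$ is the restriction of an element of $\Ext^2_B(k,k)$. Hence $\chi$ is nilpotent.

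Since $\omega_1$ acts injectively on $\fm$ and on $A$, the complex $\fm/\omega_1\fm\to A_1$ represents $A_1\otimes^{\mathbf L}_Ak$. So it has finite projective dimension over $A_1$. It is a shift of the cone of $\chi\colon k\to k[2]$. Therefore there is $i_0$ such that
$$\chi^*\colon\Ext^i_{A_1}(k,M)\longrightarrow\Ext^{i+2}_{A_1}(k,M)$$
is bijective for all $i\geq i_0$ and all $A_1$-modules $M$. As $\chi$ is nilpotent, these groups vanish.
\end{proof}

Let $k$ be a field of characteristic two, and consider
$$A=k\langle a^{\pm1},b^{\pm1}\rangle/(ba-a^{-1}b),\qquad \omega_1=a^4-1,\qquad \omega_2=a^2-b^2.$$
The ring $A$ is a skew Laurent extension of $k[a^{\pm1}]$, and so a noetherian domain of global dimension two.

\begin{prop}\label{prop:Q8}
The following statements hold.
\begin{enumerate}
\item The sequence $(\omega_1,\omega_2)$ is regular with quotient $B=kQ_8$. A monomorphism of Gorenstein projective $A$-modules whose cokernel is killed by $\omega_2$ is invertible.
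\item The ring $kQ_8$ is not the quotient of any ring of finite left global dimension by a regular sequence of normal elements. In particular, it is not such a quotient by a regular sequence that has a type.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $b\omega_1b^{-1}=-a^{-4}\omega_1$, so $\omega_1$ is normal. The ring $A_1$ is the group algebra of $\mathbb{Z}/4\rtimes\mathbb{Z}$. In this group $a^2$ and $b^2$ are central, and $a^{-2}b^2$ has infinite order. So $\omega_2$ is central and regular in $A_1$. The quotient is $kQ_8$, by the standard presentation of $Q_8$.

Since $\omega_2-b\omega_2b^{-1}=a^{-2}\omega_1$, any $A$-module $M$ killed by $\omega_2$ is a $B$-module. If $M\neq0$, two applications of \eqref{eq:Rees} give $\Ext^2_A(M,A)\simeq\Hom_B(M,B)\neq0$, because $B$ is an injective cogenerator. On the other hand, Gorenstein projective $A$-modules are projective. So the cokernel of a monomorphism between them has projective dimension at most one.

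(2) We have $H^*(Q_8,k)=k[x,y,e]/(x^2+xy+y^2,\ x^2y+xy^2)$, with $x,y$ of degree one and $e$ of degree four; see \cite[Section~IV.2]{AM}. Here $x^3=y^3=0$, so every class of degree two is nilpotent. Since $\pd_{kQ_8}k=\infty$, Proposition~\ref{prop:obstr} applies.
\end{proof}

Theorems~B and~C do apply to this presentation of $kQ_8$. We close with the factorization of the trivial module.

\begin{exm}
Put $\nu=1+a+a^2+a^3$, and consider the rows
$$r_1=(\nu,\ 1-b),\qquad r_2=(0,\ a-1),\qquad r_3=(1,\ 0)$$
in $G=A^2$. Let $F_1=Ar_1\oplus Ar_2$ and $F_2=F_1+Ar_3$, so that $G/F_2=k$. The identities
$$(\omega_1,0)=(a-1)r_1-(1+ba^{-1})r_2,\qquad(0,\omega_1)=\nu r_2$$
show that $\omega_1G\subseteq F_1$. If $xr_3=ur_1+vr_2$, then $u(1-b)$ vanishes in the domain $A/(a-1)=k[b^{\pm1}]$. Hence $u\in A(a-1)$ and $x=u\nu\in A\omega_1$. Thus $F_2/F_1\simeq A_1$, and $(G;F_1,F_2)$ is a finite flag. By the proof of Lemma~\ref{lem:HMF}, the $3\times2$ matrix with rows $r_1,r_2,r_3$ is the map $d$ of a higher matrix factorization with cokernel $k$.
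\end{exm}

\end{document}
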